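# A short proof of Wong's refinement of strong multiplicity one for GL(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong bounded from below the density of primes at which the Hecke eigenvalues of two distinct cuspidal representations of GL(2) satisfy $\lambda_{\pi_1}(v)\neq e^{i\alpha}\lambda_{\pi_2}(v)$. We prove a stronger form of his theorem by a short counting argument. The only automorphic inputs are Rankin–Selberg orthogonality and the existence of the tensor product $\mathrm{GL}(2)\times\mathrm{GL}(2)\to\mathrm{GL}(4)$.

## 1. Introduction

Let $F$ be a number field, and let $\pi_1\not\simeq\pi_2$ be unitary cuspidal automorphic representations of $\mathrm{GL}_2(\mathbb A_F)$. At an unramified prime $v$, let $\lambda_{\pi_i}(v)$ be the sum of the Satake parameters of $\pi_i$. For $\alpha\in\mathbb R$ put

$$
\mathcal S_\alpha=\{v \text{ unramified for }\pi_1,\pi_2:\ \lambda_{\pi_1}(v)\ne e^{i\alpha}\lambda_{\pi_2}(v)\},
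\qquad
K=3+\max(\cos2\alpha,0).
$$

The lower Dirichlet density of a set $S$ of primes is

$$
\underline\delta(S)=\liminf_{s\to1^+}\frac{\sum_{v\in S}Nv^{-s}}{\log\frac1{s-1}}.
$$

A representation $\pi$ is *dihedral* if $\pi\simeq\pi\otimes\chi$ for some Hecke character $\chi\neq1$.

**Theorem.** *For every $\alpha\in\mathbb R$:*

1. $\underline\delta(\mathcal S_\alpha)\ge \dfrac1{2K}$.
2. *If neither $\pi_1$ nor $\pi_2$ is dihedral, then* $\underline\delta(\mathcal S_\alpha)\ge \dfrac1{K}$.

### Previous results

For $\alpha=0$, the bound $1/8$ is due to Ramakrishnan [R1], and the non-dihedral bound $1/4$ is due to Walji [Wa1]. Rajan [Raj, final remark] sketched a short proof of the bound $1/8$. His argument adapts to give $1/8$ for every $\alpha$, but it gives no more, even for non-dihedral pairs.

For general $\alpha$, the main theorem of Wong [Wo, Theorem 1.1] states, with its cases combined, that

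$$
\underline\delta(\mathcal S_\alpha)\ge\frac1{2K+8\max(-\cos\alpha,0)},
$$

and that for non-dihedral pairs

$$
\underline\delta(\mathcal S_\alpha)\ge\frac1{K+2\kappa_1\max(-\cos\alpha,0)}.
$$

Here $\kappa_1=1$ if $\pi_1$ is a twist of $\pi_2$ by a cubic character, and $\kappa_1=0$ otherwise. Later related work compares absolute values of Hecke eigenvalues [T] and studies linear relations among them [X]. I know of no proof of Wong's theorem other than the original.

### What is new

The Theorem contains both of Wong's bounds and removes the terms involving $\cos\alpha$. Part 1 is sharp at $\alpha=\pi$ and $\alpha=\pm2\pi/3$, where it gives $1/8$ and $1/6$ in place of Wong's $1/16$ and $1/10$ (see §4).

The main point is the proof. Wong treats nine cases, six of them for pairs of dihedral representations, and imports tables of pole orders from [Wa1]. Besides the two facts in §2, his proof relies on:

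- the Kim–Shahidi symmetric cube lift and its cuspidality criterion;
- Ramakrishnan's criteria for twist-equivalence and for cuspidality of tensor products;
- explicit decompositions of automorphically induced representations;
- the Blomer–Brumley bound towards the Ramanujan conjecture.

None of these is used here. We keep the fourth-moment Cauchy–Schwarz inequality of Walji and Wong, but replace the case analysis by one count of constituents, inequality (5) below. We average over all prime powers, so no bound on Satake parameters is needed.

The analogy between Rankin–Selberg theory and orthogonality of group characters is explicit in [Raj]. A form of observation (4) below appears in [Wa2].

## 2. The two inputs

From now on, *cuspidal of degree $d$* means a unitary cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb A_F)$. Those of degree 1 are called *characters*. Only finitely many representations occur in the proof. We discard a sufficiently large finite set of primes, including all their ramified primes. This does not affect densities.

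For cuspidal $\sigma$ and $k\ge1$, let $\lambda_\sigma(v^k)$ be the sum of the $k$-th powers of the Satake parameters of $\sigma$ at $v$. For a character $\chi$ we write $\chi$ for $\lambda_\chi$. Then $\lambda_{\sigma\otimes\chi}=\chi\lambda_\sigma$, and by unitarity the contragredient $\tilde\sigma$ satisfies $\lambda_{\tilde\sigma}=\overline{\lambda_\sigma}$.

For functions $f,g$ on prime powers and $1<s<2$, define, when they exist,

$$
E_s(f)=\frac1{\log\frac1{s-1}}\sum_v\sum_{k\ge1}\frac{f(v^k)}{k\,Nv^{ks}},
\qquad
\langle f,g\rangle=\lim_{s\to1^+}E_s(f\bar g).
$$

Since $\sum_v\sum_{k\ge2}Nv^{-k}<\infty$, every set $X$ of prime powers satisfies

$$
\liminf_{s\to1^+}E_s(\mathbf 1_X)=\underline\delta(\{\text{primes in }X\}).\tag{1}
$$

**Fact 1** (Jacquet–Shalika [JS], Shahidi [Sh]). *Let $\sigma,\tau$ be cuspidal. For $s>1$, the series $\sum_{v,k}\lambda_\sigma(v^k)\overline{\lambda_\tau(v^k)}/(kNv^{ks})$ converges absolutely to a logarithm of the partial $L$-function $L(s,\sigma\times\tilde\tau)$. At $s=1$ this $L$-function has a simple pole if $\sigma\simeq\tau$, and is holomorphic and non-zero otherwise.*

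Hence the functions $\lambda_\sigma$ are orthonormal:

$$
\langle\lambda_\sigma,\lambda_\tau\rangle=
\begin{cases}1&\text{if }\sigma\simeq\tau,\\0&\text{otherwise.}\end{cases}\tag{2}
$$

**Fact 2** (Ramakrishnan [R2, Theorem M, existence part], extending Gelbart–Jacquet [GJ]). *Let $\pi,\pi'$ be cuspidal of degree 2. There is an isobaric sum $\sigma_1\boxplus\dots\boxplus\sigma_h$ of cuspidal representations, of total degree 4, whose Satake parameters at almost every prime are the four products of a parameter of $\pi$ with a parameter of $\tilde\pi'$.*

Hence

$$
\lambda_\pi\overline{\lambda_{\pi'}}=\lambda_{\sigma_1}+\dots+\lambda_{\sigma_h},
\qquad \sum_j\deg\sigma_j=4.\tag{3}
$$

We call the $\sigma_j$ the *constituents* of $\lambda_\pi\overline{\lambda_{\pi'}}$. By (2), the inner product of two functions of the form (3) is the dot product of their vectors of multiplicities. In particular, it is a non-negative integer. Also by (2), the multiplicity of a character $\chi$ in (3) is

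$$
\langle\lambda_\pi\overline{\lambda_{\pi'}},\chi\rangle
=\langle\lambda_\pi,\lambda_{\pi'\otimes\chi}\rangle
=\begin{cases}1&\text{if }\pi\simeq\pi'\otimes\chi,\\0&\text{otherwise.}\end{cases}\tag{4}
$$

## 3. Proof of the Theorem

Write $a=\lambda_{\pi_1}$, $b=\lambda_{\pi_2}$ and $z=e^{i\alpha}$. The functions

$$
A=|a|^2,\qquad B=|b|^2,\qquad C=a\bar b,\qquad \bar C=b\bar a
$$

all have the form (3). Define the non-negative integers

$$
p=\langle A,A\rangle,\quad q=\langle B,B\rangle,\quad
m=\langle A,C\rangle,\quad n=\langle B,C\rangle,\quad
r=\langle C,C\rangle,\quad u=\langle C,\bar C\rangle.
$$

Since $|C|^2=AB$, we also have $r=\langle A,B\rangle$.

### Step 1. Counting constituents

We claim that

$$
u\le r\le\min(p,q),\qquad p+m\le4,\qquad q+n\le 4.\tag{5}
$$

By (4), the trivial character occurs in $A$, and no character occurs twice. The total degree is 4, so there is room for at most one constituent of degree $\ge2$, counted with multiplicity. Thus $A$ is multiplicity-free, and $p\le4$ is its number of constituents. The same holds for $B$ and $q$.

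It follows that $r=\langle A,B\rangle$ counts the common constituents of $A$ and $B$, so $r\le\min(p,q)$. Cauchy–Schwarz gives $u\le r$.

No character $\chi$ occurs in both $A$ and $C$. Otherwise (4) would give $\pi_1\otimes\chi\simeq\pi_1\simeq\pi_2\otimes\chi$, and so $\pi_1\simeq\pi_2$. Therefore, if $m>0$, then $A$ has a constituent of degree $\geq2$, and $m$ is the multiplicity of that constituent in $C$. In that case $p\le3$ and

$$
m^2\le\langle C,C\rangle=r\le p\le3,
$$

so $m=1$. Hence $p+m\le4$, whether or not $m=0$. Exchanging $\pi_1$ and $\pi_2$ gives $q+n\le4$. This proves (5).

### Step 2. Cauchy–Schwarz

Let

$$
g=|a-zb|^2=A+B-\bar zC-z\bar C.
$$

The primes at which $g\ne0$ are those of $\mathcal S_\alpha$. By (2), $E_s(g)\to2$ as $s\to1^+$. So the inequality $E_s(g)^2\le E_s(g^2)\,E_s(\mathbf 1_{g\ne0})$ and (1) give

$$
4\le\langle g,g\rangle\,\underline\delta(\mathcal S_\alpha).
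$$

By (5) we have $0\le u\le r\le(p+q)/2$. Also $4|\cos\alpha|\le2+2\cos^2\alpha=3+\cos2\alpha\le K$. Expanding $g^2$, we obtain

$$
\begin{aligned}
\langle g,g\rangle&=p+q+4r+2u\cos2\alpha-4(m+n)\cos\alpha\\
&\le K(p+q)+K(m+n).
\end{aligned}
$$

Therefore

$$
\underline\delta(\mathcal S_\alpha)\ge\frac4{K\,(p+m+q+n)}.\tag{6}
$$

By (5), the right side is at least $1/(2K)$. This proves part 1.

### Step 3. Non-dihedral pairs

Suppose that neither representation is dihedral. By (4), the only character in $A$ or in $B$ is the trivial one. So each consists of $1$ and a single constituent of degree 3, and $p=q=2$. If $m=n=0$, then (6) is part 2.

Otherwise one of these degree 3 constituents, say $\sigma$, occurs in $C$. Then $C=\lambda_\sigma+\nu$ for some character $\nu$. By (4), $\pi_1\simeq\pi_2\otimes\nu$. Hence $\nu\neq1$, $a=\nu b$, $A=B=1+\lambda_\sigma$ and $C=\nu(1+\lambda_\sigma)$. Comparing the two expressions for $C$ gives

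$$
\nu\lambda_\sigma=\lambda_\sigma.\tag{7}
$$

Thus multiplying the three Satake parameters of $\sigma$ at $v$ by $\nu(v)$ preserves all their power sums. It therefore preserves their product, which is non-zero, so $\nu(v)^3=1$.

Choose a primitive cube root of unity $\zeta\ne z$. The set where $\nu=\zeta$ has indicator function $(1+\bar\zeta\nu+\zeta\bar\nu)/3$. By (1) and (2), the primes in it have density $1/3$. At each such prime, (7) gives $\lambda_\sigma(v)=0$. Hence $|b(v)|=1$, and

$$
a(v)=\zeta b(v)\ne zb(v).
$$

So $\underline\delta(\mathcal S_\alpha)\ge1/3\ge1/K$. This proves part 2. $\qquad\blacksquare$

## 4. Sharpness

The following variant of Serre's example for $\alpha=0$ (see [Wa1, §4.4]) shows that part 1 is sharp for $\alpha\in\{0,\pi,\pm2\pi/3\}$.

Take $F=\mathbb Q$. The Galois group of $x^4-2$ is dihedral of order 8. Its irreducible two-dimensional representation is induced from a character, so it corresponds to a cuspidal $\pi_2$. Its trace is non-zero on exactly two of the eight group elements.

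Let $\chi$ be a Dirichlet character modulo 7 of order $d\in\{2,3\}$, and put $\pi_1=\pi_2\otimes\chi$. Then

$$
\mathcal S_\alpha=\{v:\lambda_{\pi_2}(v)\neq0,\ \chi(v)\ne e^{i\alpha}\}.
$$

The splitting field of $x^4-2$ is unramified at 7, so it is linearly disjoint from the seventh cyclotomic field. If $e^{id\alpha}=1$, Chebotarev's theorem shows that $\mathcal S_\alpha$ has density $\frac14(1-\frac1d)$. Taking $\alpha=0$ shows that $\pi_1\not\simeq\pi_2$. The density is $1/8$ for $d=2$ and $\alpha\in\{0,\pi\}$, and it is $1/6$ for $d=3$ and $\alpha=\pm2\pi/3$. In each case it equals $1/(2K)$.

Part 2 is sharp at $\alpha=0$ by Walji's octahedral example [Wa1, §4.1].
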